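\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\def\Gm{\mathbf G_{\mathrm m}}
\def\logGm{\mathbf G_{\log}}
\def\Mbar{\overline{\mathcal M}}
\def\trop{\operatorname{trop}}
\def\wt{\operatorname{wt}}
\def\Span{\operatorname{span}}
\def\GW{\mathrm{GW}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{warning}[theorem]{Warning}

\title[Walls and chambers for rational curves]{Walls and chambers for rational curves in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The genus $0$ logarithmic Gromov--Witten invariants of a toric variety are functions of the contact orders with the boundary. We show that, up to an explicit denominator in the presence of descendants, these functions are piecewise polynomial. For surfaces they are polynomial on the chambers of the slope decomposition, which answers a question of Rust. For threefolds, every real hypersurface defined over $\mathbf Q$ occurs, near any smooth point, as a linear section of a wall.
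\end{abstract}

\maketitle

\section{Introduction}

A rational curve in a two-dimensional torus, with three punctures of contact orders $\alpha_1,\alpha_2,\alpha_3 \in \mathbf Z^2$, can be made to pass through two general points in $|\det(\alpha_1,\alpha_2)|$ ways. This count is polynomial in the contact orders until they become parallel. In a one-dimensional torus the analogous counts are the double Hurwitz numbers, which are polynomial until some of the contact orders sum to zero~\cite{CJM11,GJV05,SSV08}. We determine how far the pattern extends: \textit{the genus $0$ logarithmic Gromov--Witten invariants of a toric variety are piecewise polynomial in the contact orders; for surfaces the walls lie where two slopes become parallel, and for threefolds they can be arbitrarily complicated.} These assertions are made precise in Theorems~\ref{thm:piecewise}, \ref{thm:surfaces}, and~\ref{thm:threefolds}. Descendants at points of tangency require an explicit normalizing factor.

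The result for surfaces answers a question of Rust~\cite[Section~1.5.4]{Rus26}. Rust divides the space of contact orders to a toric surface into chambers, on which the partial sums of the contact orders and the rays of the fan keep their cyclic order, and proves that the class of the moduli space in the Grothendieck ring is constant on each chamber. The question is whether the Gromov--Witten invariants are polynomial there. We prove polynomiality on somewhat larger chambers, and at the level of cycles on $\Mbar_{0,n}$.

Polynomiality of cycles for a one-dimensional target was proved in~\cite{BCM13}. For surfaces, the closest results are those of Ardila and Brugall\'e~\cite{AB17} and of Hahn and Reynolds~\cite{HR24}. They hold in every genus, but concern special surfaces, with tangency imposed along two opposite divisors. Here the surface is arbitrary and each contact order varies in direction as well as in length. The correspondence theorems of~\cite{Gro16,Gro18,MR20,NS06,Ran17} express many genus $0$ invariants as sums of determinants, so the existence of some chamber structure is to be expected. They do not identify the walls, since the set of tropical curves in the sum can change where the polynomial does not.

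Our arguments take place on a space that does not depend on the contact orders. By a theorem of Ranganathan and Wise~\cite{RW20}, every space of $n$-pointed genus $0$ maps to a toric variety of dimension $r$ is logarithmically \'etale and birational over $\Mbar_{0,n} \times \logGm^r$. The contact orders therefore enter only through the insertions, which become piecewise linear functions on a fixed fan. When $r = 2$, the subdivision on which these functions are linear keeps its combinatorial type across a chamber. When $r = 3$, a tropical curve can evaluate a polynomial, and the count has a corner where the value is zero.

We work over $\mathbf C$, and Chow groups have rational coefficients.

\section{Intersection numbers on a fan}

\subsection{Piecewise linear functions}

Let $G$ be a torus, let $V$ be the real vector space spanned by its cocharacter lattice, and let $U \subset G$ be an irreducible closed subvariety of dimension $d$. The tropicalization $\trop(U) \subset V$ is the support of a rational fan of pure dimension $d$, whose maximal cones $\sigma$ carry positive weights $\wt(\sigma)$.

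By a \emph{piecewise linear function} we mean a continuous function that is linear, with rational coefficients, on each cone of a rational fan. Such a function $\varphi$ on $V$ defines a $\mathbf Q$-Cartier divisor $D_\varphi$ on any sufficiently fine toric compactification of $G$. Its coefficients are the values of $\varphi$ at the primitive generators of the rays. We write $[\varphi]$ for the pullback of $D_\varphi$ to a normal proper birational model $Y$ of $U$ that maps to this compactification.

If $E$ is a prime divisor of $Y$, the orders of vanishing of the characters along $E$ give a point of $\trop(U)$, and the coefficient of $E$ in $[\varphi]$ is the value of $\varphi$ at that point. The number
\begin{equation*}
\deg(\varphi_1 \cdots \varphi_d) = \int_Y [\varphi_1] \cdots [\varphi_d]
\end{equation*}
is therefore independent of $Y$ and depends only on the restrictions of the $\varphi_j$ to $\trop(U)$. Every piecewise linear function on $\trop(U)$ extends to $V$, so we use the same notation for those.

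\begin{lemma} \label{lem:rules}
Give $\trop(U)$ the structure of a simplicial rational fan and choose a rational generator $u_\rho$ for each ray. Let $y_\rho$ be linear on each cone, with value $1$ at $u_\rho$ and $0$ at the other generators.
\begin{enumerate}
\item A monomial in the $[y_\rho]$ vanishes unless the rays that occur in it span a cone.
\item For any rational linear form $\mu$ on $V$, the divisor $\sum_\rho \mu(u_\rho) [y_\rho]$ is rationally trivial.
\item For a maximal cone $\sigma$, we have $\deg \prod_{\rho \subset \sigma} y_\rho = \wt(\sigma) / |\det(u_\rho)_{\rho \subset \sigma}|$, with the determinant taken in a lattice basis of $\Span \sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure of $U$ in the toric variety of this fan is proper, and its intersection number with the orbit of $\sigma$ is $\wt(\sigma)$; see~\cite[Sections~6.4 and~6.7]{MS15}. The claims follow from the usual relations among toric divisors.
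\end{proof}

\subsection{Monomial maps}

We call a function on a real vector space with a lattice \emph{piecewise polynomial} if there is a finite partition into semialgebraic sets, on each of which it agrees with a polynomial with rational coefficients. The pieces need not be polyhedral.

Fix a fan structure on $\trop(U)$, allowing cones that contain lines, and let $A : V \to \mathbf R^d$ be a linear map. For a maximal cone $\sigma$, let $\det_\sigma A$ be the determinant of $A$ in a fixed lattice basis of $\Span\sigma$. Call $\zeta \in \mathbf R^d$ \emph{generic} for $A$ if it lies in none of the images of cones that have dimension less than $d$. For such a vector, set
\begin{equation} \label{eqn:delta}
\delta(A) = \sum_{\sigma \,:\, \zeta \in A\sigma} \wt(\sigma) \, |{\det}_\sigma A| .
\end{equation}

\begin{proposition} \label{prop:delta}
The sum~\eqref{eqn:delta} is independent of $\zeta$ and is a continuous piecewise polynomial function of $A$. When $A$ is integral it is the degree of the monomial map $U \to \Gm^d$, which we take to be zero if the map is not dominant.
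\end{proposition}
\begin{proof}
The last statement is the multiplicity formula of Sturmfels and Tevelev~\cite[Theorem~1.1]{ST08}. After scaling, it shows that the sum is independent of $\zeta$ when $A$ is rational.

Suppose that $(A', \zeta')$ tends to $(A, \zeta)$, with $\zeta$ generic for $A$. If $\det_\sigma A \neq 0$ then $\zeta$ is not on the boundary of $A\sigma$, so eventually $\zeta' \in A'\sigma$ if and only if $\zeta \in A\sigma$. If $\det_\sigma A = 0$ then the contribution of $\sigma$ tends to zero. Thus the sum for $(A',\zeta')$ tends to the sum for $(A,\zeta)$. Taking $A'$ rational and $\zeta'$ generic for $A'$ proves independence of $\zeta$ in general, and taking $A'$ arbitrary then proves continuity.

Finally, specify a set of maximal cones and a sign for each. The maps $A$ that admit a generic $\zeta$ for which exactly these cones contribute, with determinants of these signs, form a semialgebraic set. There are finitely many such sets, they cover the space of maps, and $\delta$ is a polynomial on each.
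\end{proof}

\subsection{Functions with parameters}

Let $\alpha$ range over a real vector space with a lattice, and let $R$ be the ring of continuous piecewise polynomial functions of $\alpha$. Consider the maxima of finitely many linear forms on $V$ with coefficients in $R$. We call a difference of two such maxima a \emph{tame family}.

Tame families form an $R$-module, because each element of $R$ is a difference of two nonnegative elements. They are closed under taking maxima, because
\begin{equation*}
\max(g - h, \, g' - h') = \max(g + h', \, g' + h) - (h + h') .
\end{equation*}
Every piecewise linear function on a vector space is a difference of two convex ones. Hence a piecewise linear function that does not depend on $\alpha$ is tame, and so is the result of substituting tame families into it.

\begin{proposition} \label{prop:tame}
If $\varphi_1, \ldots, \varphi_d$ are tame families, there is an element of $R$ whose value at every rational $\alpha$ is $\deg(\varphi_1 \cdots \varphi_d)$.
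\end{proposition}
\begin{proof}
By multilinearity we may assume that $\varphi_j = \max(\mu_{j0}, \ldots, \mu_{jq})$, repeating terms so that $q \geq 1$ is the same for all $j$. Suppose first that the $\mu_{jk}$ are integral at $\alpha$. The characters $\chi^{-\mu_{jk}}$ generate the line bundle of $[\varphi_j]$. By Bertini's theorem, the degree is the number of solutions in $U$ to the $d$ equations $\sum_k c_{jk} \chi^{-\mu_{jk}} = 0$, for general constants $c_{jk}$.

Let $H \subset \Gm^{q+1}$ be the hypersurface $h_0 + \cdots + h_q = 0$. These solutions form a general fiber of the monomial map
\begin{equation*}
U \times H^d \to \Gm^{d(q+1)} : \quad (u, h) \mapsto \bigl( h_{jk} \, \chi^{\mu_{jk}}(u) \bigr) .
\end{equation*}
Thus $\deg(\varphi_1 \cdots \varphi_d)$ is the value, at the matrix of this map, of the function $\delta$ attached to the fixed variety $U \times H^d$. Both quantities are homogeneous of degree $d$ in the $\mu_{jk}$, the second because $\trop(U \times H^d)$ is a product of fans. They therefore agree for rational $\mu_{jk}$ too. We conclude by Proposition~\ref{prop:delta}, since the entries of the matrix lie in $R$.
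\end{proof}

\section{Curves in toric varieties}

\subsection{The invariants} \label{sec:invariants}

Let $X$ be a projective simplicial toric variety of dimension $r$, with dense torus $T$, cocharacter lattice $N$, and fan $\Sigma$. Every complete toric surface is of this kind. We write $u_\rho$ for the primitive generator of a ray $\rho$ of $\Sigma$, and $\phi_\rho$ for the piecewise linear function of the corresponding boundary divisor.

Fix $n \geq 3$ and let $N^n_0$ be the lattice of tuples $\alpha = (\alpha_1, \ldots, \alpha_n)$ in $N$ with sum zero. We allow $\alpha_i = 0$, and then call the marking \emph{ordinary}. Put $\alpha_I = \sum_{i \in I} \alpha_i$. Let $\sigma_i$ be the cone of $\Sigma$ that contains $\alpha_i$ in its relative interior, and let
\begin{equation*}
c_i = \prod_{\rho \subset \sigma_i} \phi_\rho(\alpha_i)
\end{equation*}
be the product of the nonzero orders of tangency at the $i$th marking. For an ordinary marking, $c_i = 1$.

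Let $\mathcal M_\alpha(X)$ be the stack of genus $0$ logarithmic stable maps to $X$ with contact orders $\alpha$~\cite{AC14,Che14,GS13}. It is logarithmically \'etale and birational over $\Mbar_{0,n} \times \logGm^r$, where $\logGm$ is the logarithmic multiplicative group~\cite[Section~3]{RW20}; see also~\cite{Ran17}. In particular, it contains
\begin{equation*}
U = \mathcal M_{0,n} \times T
\end{equation*}
as a dense open substack, and has dimension $d = n - 3 + r$. Its virtual class is its fundamental class, since the logarithmic tangent bundle of $X$ is trivial and the curves have genus $0$.

Besides the evaluation maps $\mathrm{ev}_i : \mathcal M_\alpha(X) \to X$ and the cotangent classes $\psi_i$, we allow conditions on the position of a point of tangency. If $\omega$ is an alternating form on $N$, the character $\omega(\alpha_i, -)$ pulls back to a function on the curve with no zero or pole at the $i$th marking. Its value there is a unit on $U$. Let $\xi_{i,\omega}$ be the divisor of zeroes of this unit, on a model where it extends to a map to $\mathbf P^1$. When $X$ is a surface and $\sigma_i$ is a ray, $\xi_{i,\det}$ is $c_i$ times the class that fixes the point of contact.

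Now fix $\kappa \in A^\ast(\Mbar_{0,n})$, classes $\gamma_i \in A^\ast(X)$, integers $k_i \geq 0$, and a monomial $\xi$ in the $\xi_{i,\omega}$. The function we study is
\begin{equation} \label{eqn:gw}
\GW(\alpha) = \Bigl( \prod_{i=1}^n c_i^{k_i} \Bigr) \int \kappa \cdot \xi \cdot \prod_{i=1}^n \mathrm{ev}_i^\ast(\gamma_i) \, \psi_i^{k_i} .
\end{equation}
The integral is over $\mathcal M_\alpha(X)$, or over a birational model dominating it on which $\xi$ is defined. The factor in front is $1$ unless there are descendants at points of tangency.

\subsection{Coordinates}

Choose the coordinate $z$ on a smooth $n$-pointed rational curve so that $(p_1, p_2, p_3) = (\infty, 0, 1)$. The maps with contact orders $\alpha$ are
\begin{equation} \label{eqn:map}
f(z) = g \cdot \prod_{l=2}^n (z - p_l)^{\alpha_l}, \qquad g \in T .
\end{equation}
The element $g$ and the units $p_i - p_j$, for $2 \leq i < j \leq n$, embed $U$ in a torus $G$. Write $x \in N_{\mathbf R}$ and $s_{ij} = s_{ji}$ for the corresponding coordinates on $V$. Then $\trop(U)$ is the product of the space of metric trees with $N_{\mathbf R}$~\cite{GM10,MS15}. It has one cone
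\begin{equation*}
F_\Gamma = \mathbf R_{\geq 0}^{E(\Gamma)} \times N_{\mathbf R}
\end{equation*}
for each stable tree $\Gamma$ with $n$ legs, and all weights are $1$. None of this depends on $\alpha$.

Given $\alpha$, a point of $F_\Gamma$ determines a balanced map from the metric tree to $N_{\mathbf R}$, obtained by taking valuations in~\eqref{eqn:map}. If $v$ is the vertex at which the paths from the first leg to the legs $i$ and $j$ part, its image is
\begin{equation} \label{eqn:position}
x_v = x + \sum_{l=2}^n \min(s_{ij}, s_{il}) \, \alpha_l ,
\end{equation}
where $s_{ii} = \infty$. This is a linear function on $F_\Gamma$ whose coefficients are affine linear in $\alpha$. The $i$th leg has slope $\alpha_i$, and an oriented edge has slope $\alpha_I$, where $I$ is the set of legs towards which it points.

Let $e_i$ be the image of the vertex that carries the $i$th leg. By~\eqref{eqn:position}, the difference $e_i - x$ is a combination of the $\alpha_l$ whose coefficients are fixed piecewise linear functions on $\trop(U)$. Extending those functions to $V$, we see that the coordinates of $e_i$ are tame.

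\subsection{The insertions}

Suppose that $\varphi$ is linear on the cones of $\Sigma$, and that $\sigma \in \Sigma$. Let $\varphi^\sigma$ be the piecewise linear function on $N_{\mathbf R}$ that agrees on $\sigma' + \Span\sigma$ with the linear extension of $\varphi|_{\sigma'}$, for every cone $\sigma' \supset \sigma$. Write $\overline\psi_i$ for the cotangent class pulled back from $\Mbar_{0,n}$.

\begin{proposition} \label{prop:dictionary}
The following hold on a sufficiently fine model of $U$.
\begin{enumerate}
\item A boundary divisor of $\Mbar_{0,n}$ pulls back to $[\ell]$, where $\ell$ is the length of the corresponding edge.
\item If $\varphi$ vanishes on $\sigma_i$ then $\mathrm{ev}_i^\ast D_\varphi = [\varphi^{\sigma_i}(e_i)]$.
\item We have $\xi_{i,\omega} = [\max(0, \omega(\alpha_i, e_i))]$.
\item We have $\psi_i = \overline\psi_i + [\lambda_i]$, where $\lambda_i$ is the maximum of $0$ and the functions $- \phi_\rho^{\sigma_i}(e_i) / \phi_\rho(\alpha_i)$ for the rays $\rho$ of $\sigma_i$.
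\end{enumerate}
\end{proposition}
\begin{proof}
The class $\psi_i - \overline\psi_i$ is the pullback, from the stack of prestable curves, of the divisor where a node separates $p_i$ from all the other markings. With this representative, each claim is an equality of divisors, and we compare coefficients along a prime divisor of the model.

After a finite extension, the valuation ring of that divisor carries a family of logarithmic stable maps. The dual graph of the special fiber is obtained from the tropical curve of~\eqref{eqn:position} by inserting a vertex wherever an edge or leg passes from the relative interior of one cone of $\Sigma$ to that of another. These vertices are needed to define a map to $X$, and any further ones would be contracted and unstable. The length of an edge is the valuation of the smoothing parameter of its node, and the same is true after stabilizing the curve. This gives (1).

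The $i$th leg maps to the ray $e_i + \mathbf R_{\geq 0} \alpha_i$. Let $\sigma' \supset \sigma_i$ be the cone whose relative interior contains the far end of this ray. If $\mu$ is a character vanishing on $\alpha_i$, then $\mu$ is constant on the ray, so the value of $f^\ast \chi^\mu$ at $p_i$ has valuation $\mu(e_i)$. Taking $\mu = \omega(\alpha_i, -)$ gives (3). Taking $\mu$ to be the local equation of a multiple of $D_\varphi$ on the affine chart of $\sigma'$ gives (2).

The coefficient in (4) is the total length of the edges inserted in the $i$th leg, which is the least $s \geq 0$ with $e_i + s\alpha_i \in \sigma'$. Write this point in terms of the generators of $\sigma'$. Its coordinate along a ray $\rho \subset \sigma_i$ is $\phi_\rho^{\sigma_i}(e_i) + s \phi_\rho(\alpha_i)$, and its other coordinates are positive constants. The least such $s$ is therefore $\lambda_i$.
\end{proof}

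\begin{theorem} \label{thm:piecewise}
The function $\GW$ is the restriction to $N^n_0$ of a piecewise polynomial function. On the set of $\alpha$ with given cones $\sigma_1, \ldots, \sigma_n$, it agrees with a continuous one.
\end{theorem}
\begin{proof}
There are finitely many choices for the cones, so it is enough to prove the second statement. The Chow ring of $\Mbar_{0,n}$ is generated by boundary divisors~\cite{Kee92}. That of $X$ is generated by the $D_\varphi$, and when expanding $\gamma_i$ we may subtract linear functions so that each $\varphi$ vanishes on $\sigma_i$. By Proposition~\ref{prop:dictionary}, $\GW(\alpha)$ is then a sum of terms $\deg(\varphi_1 \cdots \varphi_d)$, with coefficients that are polynomials in the $c_i$, in which each $\varphi_j$ is one of
\begin{equation} \label{eqn:list}
\ell, \qquad \varphi^{\sigma_i}(e_i), \qquad \max(0, \omega(\alpha_i, e_i)), \qquad c_i \lambda_i .
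\end{equation}
These are all tame, the last because $c_i$ clears the denominators in $\lambda_i$. Now apply Proposition~\ref{prop:tame}.
\end{proof}

\begin{warning}
The factors $c_i^{k_i}$ cannot be left out of~\eqref{eqn:gw}. Take $n = 3$, let $X$ be a smooth surface, and suppose that $\sigma_1$ is the positive quadrant, with $\alpha_1 = (a,b)$. Then $U = T$ and $\lambda_1 = \max(0, -x_1/a, -x_2/b)$, so $\int \psi_1^2 = 1/ab$.
\end{warning}

\section{Chambers for surfaces}

\subsection{Slopes}

In this section $r = 2$. Fix a rational linear subspace $\Lambda$ of $N^n_0 \otimes \mathbf R$. This may be the whole space, but it also lets us require that certain markings be ordinary, or that they lie on given boundary divisors. Consider the functions
\begin{equation} \label{eqn:walls}
\det(\alpha_I, \alpha_J) \quad \text{for $I \cap J = \varnothing$}, \qquad \det(\alpha_I, u_\rho) \quad \text{for the rays $\rho$ of $\Sigma$} .
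\end{equation}
A \emph{wall} is the zero locus in $\Lambda$ of one of these functions that does not vanish identically on $\Lambda$. A \emph{chamber} is a connected component of the complement of the walls. The slope decomposition of~\cite{Rus26} is defined in the same way, with $\Lambda$ the whole space and without the requirement that $I$ and $J$ be disjoint. Each of its chambers thus lies in one of ours.

Every function in~\eqref{eqn:walls} has a constant sign, possibly zero, on a chamber. Since $\Sigma$ is complete, it follows that the cones $\sigma_i$ are constant there, and that each $\alpha_I$ vanishes everywhere or nowhere.

\subsection{A subdivision}

The lines spanned by the $u_\rho$ and the nonzero $\alpha_i$ cut $N_{\mathbf R}$ into relatively open cones, which we call \emph{cells}. The cell containing a point $y$ is specified by the signs of all the $\det(u_\rho, y)$ and $\det(\alpha_i, y)$.

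A \emph{type} $\tau$ is a stable tree $\Gamma$ together with such a list of signs at each vertex. Let $C_\tau(\alpha)$ be the set of points in the relative interior of $F_\Gamma$ at which every $x_v$ has the prescribed signs. The nonempty $C_\tau(\alpha)$ are the relative interiors of the cones of a subdivision of $\trop(U)$ into strictly convex cones. This makes sense for every real $\alpha$.

The next lemma is where we use that $X$ is a surface. It is a variant of the comparison of combinatorial types in~\cite{Rus26}; we give a direct proof, since our chambers are larger and our types are different.

\begin{lemma} \label{lem:types}
The set of types $\tau$ for which $C_\tau(\alpha)$ is nonempty is constant on each chamber.
\end{lemma}
\begin{proof}
Fix $\tau$, with tree $\Gamma$. Consider the $u_\rho$, the slopes of the edges and legs of $\Gamma$, and the negatives of all these vectors. Two edges or legs, oriented away from one another, have slopes $\alpha_I$ and $\alpha_J$ with $I \cap J = \varnothing$. As $\alpha$ moves in the chamber, no two of our vectors can therefore become parallel or cease to be so, and they keep their cyclic order. The nonzero ones span the rays of a complete fan $\Theta(\alpha)$, whose cones are thereby identified for all $\alpha$ in the chamber.

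Suppose that $S$ is a union of relatively open cones of $\Theta(\alpha)$ and $w$ is one of our vectors. We claim that $S + \mathbf R_{>0} w$ is again such a union, and that the cones appearing in it are determined by those in $S$ and by the cyclic order. We may assume that $w \neq 0$ and that $S$ is a single cone. If $S$ is the origin or the ray through $w$, the sum is that ray. If $S$ is the opposite ray, the sum is the line $\mathbf R w$. Otherwise $S$ lies on one side of this line, and the sum is the open sector on that side between $w$ and the ray of $\overline S$ farthest from $w$. This proves the claim.

Choose a root of $\Gamma$. Let $C_v$ be the set of points of $N_{\mathbf R}$ with the signs prescribed at $v$. Let $S_v$ be the set of positions of $v$ that extend to a map of the subtree below $v$, with positive edge lengths and the prescribed signs. If the edge from $v$ to its child $v'$ has slope $w_{v'}$, then
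\begin{equation*}
S_v = C_v \cap \bigcap_{v'} \bigl( S_{v'} - \mathbf R_{>0} w_{v'} \bigr) .
\end{equation*}
By induction from the leaves, each $S_v$ is the union of a collection of relatively open cones of $\Theta(\alpha)$ that does not depend on $\alpha$. The set $C_\tau(\alpha)$ is nonempty exactly when this collection is nonempty at the root.
\end{proof}

\begin{theorem} \label{thm:surfaces}
If $X$ is a complete toric surface, then $\GW$ agrees with a polynomial on the lattice points of each chamber.
\end{theorem}
\begin{proof}
Fix a chamber. The proof of Theorem~\ref{thm:piecewise} extends $\GW$ to a continuous piecewise polynomial function $\Phi$ on it. At rational points, $\Phi$ is a sum of degrees of products of the functions~\eqref{eqn:list}, with polynomial coefficients. We will show that near any real point $\alpha^0$ of the chamber, each of these degrees is given by a rational function that is regular at $\alpha^0$. By continuity, $\Phi$ is then real analytic on the chamber. It agrees with a polynomial on some nonempty open subset, and the chamber is connected, so the theorem will follow.

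We begin by choosing generators for the subdivision. Among the nonempty cones, the faces of $C_\tau(\alpha)$ are those whose types arise from $\tau$ by contracting edges and replacing signs by zero. By Lemma~\ref{lem:types}, the poset of cones is therefore constant on the chamber. So is the dimension of each cone, which is its rank in the poset.

The span of $C_\tau(\alpha)$ is cut out of $\Span F_\Gamma$ by linear equations whose coefficients are polynomial in $\alpha$, and we have just seen that these equations have constant rank. Cramer's rule gives a basis of solutions near $\alpha^0$ whose entries are polynomials with rational coefficients. A suitable rational combination $u_\tau(\alpha)$ of this basis lies in $C_\tau(\alpha)$ at $\alpha = \alpha^0$, and hence nearby. The vectors $u_\tau(\alpha)$, for the nonzero cones, generate the rays of a barycentric subdivision. This is a simplicial fan supported on $\trop(U)$, whose cones are indexed by the chains in our poset. It is rational when $\alpha$ is, and we then write $y_\tau$ for the functions of Lemma~\ref{lem:rules}.

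Next we claim that each function in~\eqref{eqn:list} is given on $C_\tau(\alpha)$ by a linear form whose coefficients are polynomial in $\alpha$. This is clear for $\ell$ and for $\max(0, \omega(\alpha_i, e_i))$, as $\omega$ is a multiple of the determinant. It holds for $\varphi^{\sigma_i}(e_i)$ because the cones $\sigma' + \Span\sigma_i$ are unions of cells. For $c_i \lambda_i$ there are three cases. If $\sigma_i = 0$ the function vanishes. If $\sigma_i$ is a ray $\rho$, it is $\max(0, -\phi_\rho^\rho(e_i))$, and on either side of $\Span\rho$ the function $\phi_\rho^\rho$ is a multiple of $\det(u_{\rho'}, -)$ for the adjacent ray $\rho'$. If $\sigma_i$ has two rays $\rho$ and $\rho'$, it is the maximum of three linear forms in $e_i$, whose pairwise differences vanish on the lines spanned by $u_\rho$, $u_{\rho'}$, and $\alpha_i$. In each case the cell of $e_i$ determines which form attains the maximum. This proves the claim, and shows that every function in~\eqref{eqn:list} is a combination of the $y_\tau$ with coefficients polynomial in $\alpha$.

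It remains to compute the degree of a product of $d$ of the $y_\tau$. By Lemma~\ref{lem:rules}(1) we may assume that the types occurring in it form a chain. If they are distinct, Lemma~\ref{lem:rules}(3) shows that the degree is the reciprocal of a polynomial that is nonzero at $\alpha^0$. Otherwise some $y_\tau$ is repeated. The vectors of the chain are linearly independent, so there is a linear form $\mu$ equal to $1$ on $u_\tau(\alpha)$ and to $0$ on the rest of them, whose coefficients are rational functions regular at $\alpha^0$. By Lemma~\ref{lem:rules}(2) we may replace one factor $y_\tau$ by
\begin{equation*}
- \sum_{\tau'} \mu\bigl(u_{\tau'}(\alpha)\bigr) \, y_{\tau'} ,
\end{equation*}
where the sum is over the types outside the chain. Each resulting monomial has more distinct factors than before, so we conclude by descending induction on the number of distinct factors.
\end{proof}

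\begin{corollary}
Let $X$ be a complete toric surface. The pushforward to $\Mbar_{0,n}$ of the class $\xi \cdot \prod_i \mathrm{ev}_i^\ast(\gamma_i) (c_i \psi_i)^{k_i}$ is given on each chamber by a polynomial in $\alpha$ with coefficients in $A^\ast(\Mbar_{0,n})$.
\end{corollary}
\begin{proof}
The ring $A^\ast(\Mbar_{0,n})$ is finite dimensional and its intersection pairing is perfect~\cite{Kee92}. Apply the theorem with $\kappa$ running through a basis.
\end{proof}

\section{Walls for threefolds}

\subsection{Counting curves through points}

We now take $N = \mathbf Z^3$. For $\alpha \in N^{2m}_0$, let $\mathsf N(\alpha)$ be the number of maps from a $2m$-punctured rational curve to $T$, with contact orders $\alpha$, that pass through $m$ general points. For any $X$, this is the invariant~\eqref{eqn:gw} with $m$ further ordinary markings, each carrying the class of a point.

Equivalently, $\mathsf N(\alpha)$ is the degree of the evaluation map $U \to T^m$ at the ordinary markings. By~\eqref{eqn:map} this map is monomial up to signs, so $\mathsf N(\alpha) = \delta(A_\alpha)$, where the linear map $A_\alpha$ is affine linear in $\alpha$ and records the positions $e_i$ of the ordinary markings. We use this formula to extend $\mathsf N$ continuously to real contact orders.

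\begin{theorem} \label{thm:threefolds}
Let $q \in \mathbf Q[t_1, \ldots, t_l]$, and let $t^0 \in \mathbf R^l$ be a point at which $q = 0$ and $dq \neq 0$. There are an integer $m$ and an affine linear map $t \mapsto \alpha(t)$ from $\mathbf Z^l$ to $N^{2m}_0$ such that the function $\mathsf N(\alpha(t))$ on $\mathbf R^l$ fails to be differentiable at every point of $\{ q = 0 \}$ near $t^0$.
\end{theorem}

The terms of~\eqref{eqn:delta} are nonnegative, so a corner produced by one cone cannot be cancelled by the others. This lets us work with a single tropical curve.

\begin{lemma} \label{lem:corner}
Let $A_t : V \to \mathbf R^d$ depend affine linearly on $t$. Suppose that a maximal cone $\sigma$ contains a nonzero vector $k$ with $A_0 k = 0$, and that $\det_\sigma A_t$ has nonzero differential at $t = 0$. Then $\delta(A_t)$ is not differentiable at $t = 0$.
\end{lemma}
\begin{proof}
Restricting to a line, we may assume that $A_t = A_0 + tB$ with $t \in \mathbf R$. Choose a linear form $\pi$ on $\Span\sigma$ with $\pi(k) = 1$, and for $0 < t < 1$ put $S_t y = y + (t^{-1} - 1) \pi(y) k$. As $t \to 0$, the maps $A_t S_t$ converge on $\Span\sigma$ to
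\begin{equation*}
C y = A_0 y + \pi(y) B k .
\end{equation*}
The determinant of $C$ is the limit of $t^{-1} \det_\sigma A_t$, so $C$ is invertible. We may therefore choose $y$ in the relative interior of $\sigma$, with $\pi(y) > 0$, such that $\zeta = Cy$ is generic for $A_0$. For small $t > 0$ and $\zeta'$ near $\zeta$, the vector $(A_t S_t)^{-1} \zeta'$ is near $y$, and $S_t$ adds a positive multiple of $k$ to it. Hence $\zeta' \in A_t \sigma$.

Compute $\delta(A_t)$ using a generic $\zeta'$ near $\zeta$. The cones that contribute to $\delta(A_0)$ at $\zeta$ still contribute for small $|t|$, and their total is a polynomial $p(t)$ with $p(0) = \delta(A_0)$. The cone $\sigma$ is not among them. Thus $\delta(A_t) - p(t)$ vanishes at $0$, is nonnegative nearby, and is at least $|\det_\sigma A_t|$ for small $t > 0$. The first two properties would force its derivative to be zero, and the third rules that out.
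\end{proof}

\subsection{Routes}

A \emph{route} consists of vectors $w_0, \ldots, w_K$ in $\mathbf R^3$, which are affine linear in $t$ with rational coefficients, and rational planes $\Pi_1, \ldots, \Pi_{K-2}$ through the origin. For $1 \leq j \leq K-2$ we require that $w_j - w_{j+1} \in \Pi_j$ for all $t$, and that $w_j \notin \Pi_j$ at $t^0$.

Given lengths $\ell_0, \ldots, \ell_K$, put $P_j = \ell_0 w_0 + \cdots + \ell_j w_j$. These are the corners of a path that starts at the origin. The conditions
\begin{equation} \label{eqn:route}
P_j \in \Pi_j \quad \text{for $1 \leq j \leq K-2$}, \qquad P_K = 0
\end{equation}
are $K+1$ linear equations in the $K+1$ lengths. We call their determinant the \emph{determinant of the route}.

\begin{lemma} \label{lem:route}
Suppose that the determinant of a route is $q$ times a rational function that is regular and nonzero at $t^0$. Suppose also that at $t^0$ the equations~\eqref{eqn:route} have a solution with all $\ell_j > 0$, and with $P_j \neq 0$ for $j < K$. Then the conclusion of Theorem~\ref{thm:threefolds} holds.
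\end{lemma}
\begin{proof}
We complete the path to a trivalent tree. Fix $j$ with $1 \leq j \leq K-2$. Choose a constant rational vector $h \in \Pi_j$ such that, at $t^0$, neither $h$ nor $h' = w_j - w_{j+1} - h$ is a multiple of $P_j$. Replace the vertex $P_j$ by two vertices joined by an edge of slope $w_j - h$, which we call \emph{short}.

To the first of these vertices attach a branch consisting of an edge of slope $h$ followed by an edge of slope $u$. Here $u \in \Pi_j$ is a constant rational vector close to the value of $-P_j - h$ at $t^0$. Then $h$ and $u$ form a basis of $\Pi_j$ in which $-P_j$ has positive coordinates. Attach a branch to the second vertex in the same way, with $h'$ in place of $h$. Both vertices are now trivalent and balanced.

Place an ordinary marking at each end of the path and at the end of each branch, and let $m$ be the number of these markings. The vertices that are still bivalent are the $m$ marked ones, the middle vertices of the $m-2$ branches, and the two vertices $P_0$ and $P_{K-1}$. Attach a leg to each, with the slope dictated by the balancing condition. We obtain a trivalent tree $\Gamma$ and $2m$ contact orders $\alpha(t)$ with sum zero. Multiplying all slopes by a common denominator, we may assume that $\alpha(t)$ has integer coefficients.

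The restriction of $A_{\alpha(t)}$ to $\Span F_\Gamma$ is the linear system saying that every ordinary marking lies at the origin. The marking at the start of the path fixes the translation. The three equations at the end of a branch determine the two lengths in that branch, and leave the single condition that its base lie in $\Pi_j$. A short edge is transverse to $\Pi_j$, so the conditions at its two ends say that it has length zero and that $P_j \in \Pi_j$. What remains is~\eqref{eqn:route}. Each of these eliminations is invertible near $t^0$, so $\det_{F_\Gamma} A_{\alpha(t)}$ is also $q$ times a function that is regular and nonzero at $t^0$.

This determinant vanishes simply, so along $\{ q = 0 \}$ near $t^0$ the kernel is a line that varies continuously. It is spanned by a vector in which the short edges have length zero and all other edges have positive length. Such a vector lies in $F_\Gamma$, and Lemma~\ref{lem:corner} applies at each of these points.
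\end{proof}

\subsection{Arithmetic along a path}

It remains to find a route whose determinant is $q$. We will multiply elementary matrices, in the manner of Ben-Or and Cleve~\cite{BC92}, by winding around two of the coordinate axes.

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Let $z_1, z_2, z_3$ be the coordinates on $\mathbf R^3$. By a \emph{form} we mean an affine linear function of $t$ with rational coefficients, and all inequalities refer to values at $t^0$.

Given forms $\eta$, $\eta'$, and $\beta > 0$, take the four slopes
\begin{equation} \label{eqn:turn}
(-1, 1, \eta), \qquad (-1, -\beta, \eta'), \qquad (1, -\beta, 0), \qquad (1, 1, 0) ,
\end{equation}
and require their edges to end on the planes $z_1 = 0$, $z_2 = 0$, $z_1 = 0$, and $z_2 = 0$, respectively. If we start from $(a, 0, b)$, the lengths are forced to be $a$, $a/\beta$, $a/\beta$, and $a$, and we arrive at $(a, 0, b + \theta a)$, where $\theta = \eta + \eta'/\beta$. When $a > 0$, the lengths are positive and none of the corners is the origin. Exchanging $z_1$ with $z_3$ gives a second block of four edges. The two blocks perform the operations
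\begin{equation*}
E(\theta) : (a,b) \mapsto (a, \, b + \theta a), \qquad E'(\theta) : (a,b) \mapsto (a + \theta b, \, b) .
\end{equation*}
Consecutive slopes in~\eqref{eqn:turn} have the same nonzero component normal to the plane between them. Moreover, each block begins and ends with a slope whose second coordinate is $1$. Any sequence of blocks therefore satisfies the conditions required of a route.

For positive forms $\beta$ and $\beta'$, apply $E(-\beta)$, $E'(1/\beta)$, $E(\beta' - \beta)$, $E'(-1/\beta')$, and $E(\beta')$, in that order. The successive images of $(a,b)$ are
\begin{equation*}
(a, \, b - \beta a), \quad
\Bigl( \frac{b}{\beta}, \, b - \beta a \Bigr), \quad
\Bigl( \frac{b}{\beta}, \, \frac{\beta' b}{\beta} - \beta a \Bigr), \quad
\Bigl( \frac{\beta a}{\beta'}, \, \frac{\beta' b}{\beta} - \beta a \Bigr), \quad
\Bigl( \frac{\beta a}{\beta'}, \, \frac{\beta' b}{\beta} \Bigr) .
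\end{equation*}
All of these have positive entries if $a > 0$ and $b/a$ is large. Call the composite $D(\beta, \beta')$.

Choose $e \geq 1$ with $2e \geq \deg q$. The positive forms are Zariski dense among all forms, so their $2e$-th powers span the polynomials of degree at most $2e$. Write $q = \sum_\nu q_\nu \beta_\nu^{2e}$, with $q_\nu \in \mathbf Q$ and $\beta_\nu > 0$. For each $\nu$ in turn, apply $D(\beta_\nu, 1)$ a total of $e$ times, then $E(q_\nu)$, and then $D(1, \beta_\nu)$ a total of $e$ times. This sends $(a,b)$ to $(a, \, b + q_\nu \beta_\nu^{2e} a)$. The whole sequence of blocks thus sends $(1, L)$ to $(1, L + q)$. If $L$ is a sufficiently large integer, every pair that occurs along the way has positive entries.

Precede these blocks by $w_0 = (1, 0, L)$ and follow them by $w_K = (-1, 0, -L)$. Omit the last plane of the last block, whose equation is now the second coordinate of $P_K = 0$. The result is a route. Given $\ell_0$, the equations~\eqref{eqn:route} other than the third coordinate of $P_K = 0$ determine $\ell_1, \ldots, \ell_K$ one after another, with pivots that are nonzero at $t^0$. The remaining equation is then $\ell_0 \, q(t) = 0$. Hence the determinant is $q$ times a function that is regular and nonzero at $t^0$. The solution at $t^0$ with $\ell_0 = 1$ has positive lengths and $P_j \neq 0$ for $j < K$, so Lemma~\ref{lem:route} applies.
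\end{proof}

\begin{corollary}
For every integer $e$, there are an integer $m$ and a rational subspace $\Lambda \subset N^{2m}_0 \otimes \mathbf R$ with the following property. No finite set of nonzero homogeneous polynomials on $\Lambda$, with rational coefficients and of degree at most $e$, cuts $\Lambda$ into chambers on which $\mathsf N$ is polynomial.
\end{corollary}
\begin{proof}
Apply the theorem to the irreducible polynomial $q = t^{e+1} - 2$ and its positive root $t^0$, and let $\Lambda$ be the span of the vectors $\alpha(t)$. A nonzero homogeneous polynomial on $\Lambda$ of degree at most $e$ restricts to a nonzero polynomial in $t$ of degree at most $e$, which cannot vanish at $t^0$ if its coefficients are rational. Thus $\alpha(t^0)$ lies inside a chamber, and $\mathsf N$ is not differentiable there.
\end{proof}

\subsection{}

The corollary shows that Theorem~\ref{thm:surfaces} has no analogue in dimension three with walls of bounded degree. In particular, one cannot simply replace the determinants in~\eqref{eqn:walls} by determinants of triples of slopes. The step that fails is Lemma~\ref{lem:types}: the intersection of two sectors in a plane is bounded by rays that were already present, whereas two sectors in space can meet along a new ray. The same freedom to construct new points from old ones underlies Mn\"ev's universality theorem~\cite{Mne88}. A different form of universality for logarithmic maps, concerning the singularities of their moduli, is proved in~\cite{CNS24}.

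\end{document}
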